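\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\volbp}{{\rm vol}^{\lozenge}}
\newcommand{\voct}{v_{\rm oct}}
\newcommand{\vtet}{v_{\rm tet}}
\newcommand{\m}{\mathrm{m}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Jensen's Inequality and the Vol-Det Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Champanerkar, Kofman and Lal\'in showed that the Vol-Det Conjecture
holds for almost all links in any sequence converging to a biperiodic
alternating link, provided that its bipyramid volume is less than $2\pi$
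times the Mahler measure of its dimer polynomial. We give a short proof
that uses no limit theorem for dimers or spanning trees. Jensen's
inequality and a count of forests bound the determinant of each finite
link from below in terms of the Mahler measure. The bound is explicit,
so the theorem becomes effective.
\end{abstract}

\maketitle

\section{Introduction}

Hyperbolic volumes appear as growth rates in counting problems on
planar lattices. For instance, the spanning tree entropy of the square
grid is a logarithmic Mahler measure, and
\[ 2\pi\,\m\Big(4-z-\frac1z-w-\frac1w\Big)=2\voct, \]
where $\voct\approx 3.66386$ is the volume of the regular ideal
octahedron (see \cite[Theorem~12]{CKL}). The determinant of an
alternating link also counts spanning trees. The \emph{Vol-Det
Conjecture} of Champanerkar, Kofman and Purcell \cite{CKP} predicts that
every hyperbolic alternating link $K$ in $S^3$ satisfies
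\[ \vol(K)<2\pi\log\det(K). \]
This is known for $2$--bridge links and alternating $3$--braids
\cite{Burton}, and for highly twisted links \cite{Burton,EV}.
Champanerkar, Kofman and Lal\'in \cite{CKL} proved it for large links
that approximate suitable biperiodic links. In this paper, we deduce
their theorem from an elementary inequality for a single diagram.

\subsection{Main theorem}
We keep the conventions of \cite{CKL}. Let $\LL$ be an alternating link
with a diagram in $\R^2$ invariant under a lattice $\Lambda\cong\Z^2$.
The quotient $L=\LL/\Lambda$ has a diagram on the torus with $c(L)$
crossings. Its faces are assumed to be disks, and the four corners at
any crossing of $\LL$ are assumed to lie in different faces. A
hyperbolic alternating link $K$ is always given by a reduced alternating
diagram on $S^2$, which is connected and has $c(K)$ crossings. We write
$G(\LL)$ and $G(K)$ for the $4$--valent projection graphs, and $|f|$ for
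the number of corners of a face $f$.

Let $B_i$ be the regular ideal bipyramid over an $i$--gon, with
$\vol(B_2)=0$, and set
\[ \volbp(L)=\sum_{f\text{ a face of }L}\vol(B_{|f|}). \]
Let $p(z,w)$ be the characteristic polynomial of the toroidal dimer
model of $\LL$, and write $K_n\overset{\rm F}{\to}\LL$ for F{\o}lner
convergence almost everywhere. Both are defined in
Section~\ref{sec:background}.

\begin{theorem}[{\cite[Theorem~3]{CKL}}]\label{thm:main}
Suppose that $\volbp(L)<2\pi\,\m(p)$. Then in every sequence of
hyperbolic alternating links with $K_n\overset{\rm F}{\to}\LL$, all but
finitely many terms satisfy $\vol(K_n)<2\pi\log\det(K_n)$.
\end{theorem}

The hypothesis has been verified for many links $\LL$
\cite{CKL,Gan,CK2}, although a numerical example in \cite{CK2} shows
that the opposite inequality can occur.

\subsection{An inequality for one diagram}
Choose representatives $f_1,\dots,f_k$ for the $\Lambda$--orbits of
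faces of $\LL$. By Euler's formula on the torus, $k=c(L)$. We call each
$\Lambda$--translate of the set $\{f_1,\dots,f_k\}$ a \emph{block}, so
the blocks partition the faces of $\LL$. We say that $K$ contains $N$
blocks if their faces occur in the diagram of $K$ just as they do in
$\LL$; see Definition~\ref{def:contains}. Let $\vtet\approx1.01494$ be
the volume of the regular ideal tetrahedron.

\begin{theorem}\label{thm:finite}
Let $K$ be a hyperbolic alternating link that contains $N$ blocks of
$\LL$. Put $c=c(K)$ and $s=N\,c(L)$. Then $s\le c$, and
\begin{align}
\log\det(K) &\ \ge\ N\,\m(p)-\frac12\log\binom{c}{s}, \label{eq:det}\\
\vol(K) &\ \le\ N\,\volbp(L)+4\vtet\,(c-s). \label{eq:vol}
\end{align}
\end{theorem}

Along a F{\o}lner convergent sequence $s/c\to1$, so both error terms are
$o(c)$, and Theorem~\ref{thm:main} follows.

\subsection{Relation to earlier work}
The proof in \cite{CKL} compares the limits of two densities. Its deep
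ingredient is the theorem of Champanerkar and Kofman \cite{CK1} that
$\log\det(K_n)/c(K_n)$ tends to $\m(p)/c(L)$. That theorem is proved by
transferring F{\o}lner convergence to the Tait graphs, and then applying
three results: Lyons' theorem on the stability of spanning tree entropy
\cite{Lyons}, the correspondence between trees and dimers \cite{BP,KPW}
together with a passage from planar to toroidal graphs, and the formula
of Kenyon, Okounkov and Sheffield for dimer entropy \cite{KOS}. A related
limit is due to Silver and Williams \cite{SW}. The later version of
Theorem~\ref{thm:main} for planar graphs \cite[Theorem~10]{CK2} is
derived from \cite{CKL}.

We use none of these results, nor any lemma of \cite{CKL}. Only a lower
bound for the determinant is needed, and this direction follows from
the concavity of the logarithm. By working with both Tait graphs at
once, we reach $p(z,w)$ through a matrix identity, without counting
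dimers. As in \cite{CKL}, the hyperbolic geometry comes from Adams'
volume bound \cite{Adams}, which we quote and do not reprove.

The individual tools are not new. The signs in Lemma~\ref{lem:signs} are
those of Dehn colorings, whose relation to dimers is studied in
\cite{MNR}, and the factorization of the Laplacian through a Kasteleyn
matrix is familiar from \cite{Kenyon}. Lemma~\ref{lem:jensen} is one
half of Szeg\H{o}'s theorem, which holds for all amenable groups
\cite[Theorem~1.4]{LT}; we prove it by the convexity argument of Peierls
\cite{Peierls}. Lemma~\ref{lem:forests} is a crude comparison of wired
and free boundary conditions, in the spirit of \cite{BP,Lyons}. The
bound on the leftover faces in \eqref{eq:vol} follows the proof of
\cite[Theorem~8]{CKL}. Our contribution is to combine these tools into
inequality~\eqref{eq:det}, which replaces the asymptotic theory.

\subsection{Organization}
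Section~\ref{sec:background} contains the definitions and the three
results we quote. In Section~\ref{sec:proof}, we prove
Theorems~\ref{thm:finite} and~\ref{thm:main}, and give a numerical form
of the result in one example.

\section{Background}\label{sec:background}

\subsection{Convergence of diagrams}

\begin{definition}\label{def:contains}
Let $X$ be a finite set of crossings of $\LL$. We say that $K$
\emph{agrees with $\LL$ on $X$} if the crossings in $X$, each with its
four cyclically ordered half-edges, are identified with distinct
crossings of $K$, in such a way that any two of these half-edges that
form an edge of $G(\LL)$ also form an edge of $G(K)$. If there are $N$
blocks whose faces have all their crossings in such a set $X$, then $K$
\emph{contains $N$ blocks} of $\LL$.
\end{definition}

The boundary of a face is traced by turning left at each crossing. So a
face of $\LL$ with all its crossings in $X$ is also a face of $K$, with
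the same corners.

\begin{definition}[{\cite[Definition~5]{CKL}}]\label{def:folner}
We write $K_n\overset{\rm F}{\to}\LL$ if $G(K_n)$ and $G(\LL)$ have
common subgraphs $G_n$ such that
\begin{equation}\label{eq:folner}
\frac{|\partial G_n|}{|G_n|}\to0
\qquad\text{and}\qquad
\frac{|G_n|}{c(K_n)}\to1,
\end{equation}
and such that the $G_n$ are nested, exhaust $G(\LL)$, and lie in
$n\times n$ arrays of fundamental domains. Here $|\cdot|$ counts
vertices, and $\partial G_n$ is the set of vertices of $G_n$ with a
neighbor in $G(\LL)$ outside $G_n$.
\end{definition}

As in \cite{CKL}, each $G_n$ is understood to be a common piece of the
two plane diagrams, so $K_n$ agrees with $\LL$ on the vertices of
$G_n-\partial G_n$. We will use only this fact and \eqref{eq:folner}.

\subsection{The characteristic polynomial}
The \emph{overlaid graph} of $\LL$ has a black vertex for each face, a
white vertex for each crossing, and an edge for each corner. Its faces
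are quadrilaterals, one around each edge of $G(\LL)$. \emph{Kasteleyn
signs} are $\Lambda$--invariant signs on the corners whose product
around every quadrilateral is $-1$. Let $\kappa(f,x)$ be the sign of the
corner of the face $f$ at the crossing $x$, or $0$ if there is no such
corner. Choose representatives $x_1,\dots,x_k$ for the orbits of
crossings, identify $\Lambda$ with $\Z^2$, and set
\[ \kappa(z,w)_{ij}=\sum_{(a,b)\in\Z^2}\kappa\big(f_i,\,x_j+(a,b)\big)\,z^aw^b,
\qquad p(z,w)=\det\kappa(z,w). \]
The Mahler measure is $\m(p)=\int_{\TT^2}\log|p|$, where
$\TT^2=\{|z|=|w|=1\}$ carries its Haar probability measure. Other
choices of signs, representatives or basis alter $p$ only by a factor
$\pm z^aw^b$, by changing the signs of $z$ and $w$, and by an invertible
monomial substitution. These operations preserve $\m(p)$, so we may use
any Kasteleyn signs we like.

\subsection{Determinant and volume}
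For $D=K$ or $\LL$, let $\Gamma_D$ be the graph whose vertices are the
faces of $D$, with two edges at each crossing, joining the faces at
opposite corners. Thus $\Gamma_D$ is the disjoint union of the two Tait
graphs, and it has no loops. Its Laplacian $\Delta^D$ has entries
\[ \Delta^D(f,f)=|f|,\qquad
\Delta^D(f,g)=-\#\{\text{crossings where $f$ and $g$ are opposite}\}
\quad (f\ne g). \]
For any matrix $A$, let $A_S$ be its principal submatrix on the index
set $S$. We quote the following results.

\begin{enumerate}
\item[(A)] (Kirchhoff's matrix-tree theorem.) Let $S$ be a proper subset
of the vertices of a finite graph with Laplacian $\Delta$. Then
$\det\Delta_S$ is the number of spanning trees of the graph obtained by
identifying all vertices outside $S$.
\item[(B)] (Crowell \cite{Crowell}.) Each Tait graph of a connected
reduced alternating diagram of $K$ has exactly $\det(K)$ spanning trees.
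\item[(C)] (Adams \cite[Theorem~4.1]{Adams}.) For a reduced alternating
diagram of a hyperbolic link $K$, we have
$\vol(K)\le\sum_f\vol(B_{|f|})$, where $f$ runs over all faces.
\end{enumerate}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{From Mahler measure to the determinant}
We bound one principal minor of the Laplacian in two ways: from below in
$\LL$, and from above in $K$.

\begin{lemma}\label{lem:signs}
There are Kasteleyn signs for which $\kappa\kappa^T=\Delta^{\LL}$.
\end{lemma}

\begin{proof}
At each crossing, give the sign $+$ to the two corners on one side of
the overstrand and the sign $-$ to the other two, choosing sides
$\Lambda$--invariantly. Opposite corners then have sign product $-1$.
Adjacent corners have product $-1$ if the half-edge between them is on
the overstrand, and $+1$ if it is on the understrand.

Since $\LL$ is alternating, every edge of $G(\LL)$ has product $-1$ at
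one end and $+1$ at the other. Multiplying these two numbers gives the
Kasteleyn condition. Adding them shows that adjacent corners contribute
nothing in total to $\sum_x\kappa(f,x)\kappa(g,x)$. What remains of this
sum is $|f|$ if $f=g$, and otherwise $-1$ for each crossing where $f$
and $g$ are opposite.
\end{proof}

\begin{lemma}\label{lem:jensen}
If $S$ is a union of $N$ blocks, then
$\det\Delta^{\LL}_S\ge e^{2N\m(p)}$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, let
$H=\Delta^{\LL}+\varepsilon I=\kappa\kappa^T+\varepsilon I$. This is a
bounded, positive, invertible operator on square-summable functions on
the faces of $\LL$. For a unit vector $u$, Jensen's inequality for the
spectral measure of $u$ gives
$\log\langle Hu,u\rangle\ge\langle(\log H)u,u\rangle$. Sum this over an
orthonormal basis of $\C^S$ consisting of eigenvectors of $H_S$,
extended by zero outside $S$. We obtain
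\[ \log\det H_S\ \ge\ \tr\big((\log H)_S\big). \]

The Fourier transform sends the basis vector of the face $f_i+(a,b)$ to
$z^{-a}w^{-b}e_i\in L^2(\TT^2;\C^k)$. It turns $H$ into multiplication
by the matrix $H(z,w)=\kappa(z,w)\kappa(z,w)^*+\varepsilon I$, and hence
$\log H$ into multiplication by $\log H(z,w)$. So the diagonal entries
of $\log H$ on any one block add up to
\[ \int_{\TT^2}\tr\log H(z,w)=\int_{\TT^2}\log\det H(z,w)
\ \ge\ \int_{\TT^2}\log|p|^2=2\,\m(p). \]
Thus $\det H_S\ge e^{2N\m(p)}$. Now let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:forests}
If $K$ has $c$ crossings and $S$ is a set of $s\le c$ of its faces, then
\[ \det\Delta^K_S\le\binom cs\det(K)^2. \]
\end{lemma}

\begin{proof}
The graph $\Gamma_K$ has $c+2$ vertices and two components. By (B), it
has $\det(K)^2$ maximal forests, each with $c$ edges. By (A),
$\det\Delta^K_S$ counts certain sets of $s$ edges that contain no cycle
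of $\Gamma_K$. Each such set lies in a maximal forest, and each maximal
forest has $\binom cs$ subsets of $s$ edges.
\end{proof}

\subsection{The Vol-Det inequality}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $S$ be the union of the $N$ blocks, regarded also as a set of $s$
faces of $K$. A block has $4c(L)$ corners, so $S$ accounts for $4s$ of
the $4c$ corners of $K$. In particular, $s\le c$.

The faces in $S$ have the same corners in $K$ as in $\LL$, so
$\Delta^K_S=\Delta^{\LL}_S$. Lemmas~\ref{lem:jensen}
and~\ref{lem:forests} now give $e^{2N\m(p)}\le\binom cs\det(K)^2$, which
is \eqref{eq:det}.

In the bound (C), the faces in $S$ contribute $N\,\volbp(L)$. The other
faces have $4(c-s)$ corners in all. Since $B_i$ is a union of $i$ ideal
tetrahedra, $\vol(B_i)\le i\,\vtet$, and \eqref{eq:vol} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma=\big(2\pi\,\m(p)-\volbp(L)\big)/c(L)$, which is positive by
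hypothesis. In the setting of Theorem~\ref{thm:finite}, put
$\theta=s/c$ and $h(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$,
with $h(0)=h(1)=0$. Since $\binom cs\theta^s(1-\theta)^{c-s}\le1$, we
have $\log\binom cs\le c\,h(\theta)$. Therefore
\begin{equation}\label{eq:gap}
\frac{2\pi\log\det(K)-\vol(K)}{c(K)}\ \ge\
\gamma\,\theta-\pi h(\theta)-4\vtet(1-\theta).
\end{equation}
The right side tends to $\gamma$ as $\theta\to1$. So it suffices to find
blocks in $K_n$ for which $\theta\to1$.

Take all blocks whose crossings lie in $G_n-\partial G_n$, and let $s_n$
be the number of their faces. Fix $r$ such that any two crossings of a
block are within distance $r$ in $G(\LL)$. At most $5^r|\partial G_n|$
vertices are within distance $r$ of $\partial G_n$. If $x$ is any other
vertex of $G_n$, then the ball of radius $r$ about $x$ has all its
vertices in $G_n-\partial G_n$, so the four corners at $x$ belong to
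chosen blocks. The chosen blocks have $4s_n$ corners, and hence
\[ |G_n|-5^r|\partial G_n|\ \le\ s_n\ \le\ c(K_n). \]
By \eqref{eq:folner}, $s_n/c(K_n)\to1$.
\end{proof}

\begin{remark}
Inequality~\eqref{eq:gap} proves the Vol-Det Conjecture for $K$ as soon
as $\theta$ passes a threshold that depends only on $\gamma$, however
the blocks are arranged. For example, the rhombitrihexagonal link has
$c(L)=6$, and the values computed in \cite[Corollary~14]{CKL} give
\[ \gamma=\frac{2\pi\log6-3\voct}{6}>0.044. \]
For $\theta\ge0.999$ we have $\pi h(\theta)+4\vtet(1-\theta)<0.029$. So
the conjecture holds for every hyperbolic alternating link $K$ that
contains $N$ blocks of this link with $6N\ge0.999\,c(K)$.
\end{remark}

\end{document}
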